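# Gravastars without a Surface Layer in Nonlinear Symmetric Teleparallel Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlinear $f(Q)$ gravity has gravastars that need no singular surface layer, no anisotropic pressure, and even no matter. For $f=Q+\alpha Q^2$ with $\alpha>0$, and for an open class of models containing it, every sufficiently large mass $M$ is carried by a regular, horizonless vacuum solution of the metric and connection equations. Its interior is exactly de Sitter, its exterior is exactly Schwarzschild, and its shell has thickness of order $\sqrt\alpha$. Its compactness $2M/R$ tends to $(32-2\sqrt{13})/27\approx0.918$, independently of the model. We also construct isotropic perfect-fluid gravastars with continuous pressure that obey the dominant energy condition and exceed the Buchdahl limit. Finally, a sum rule shows that neither kind exists, for any $f$ with $f(0)=0$ and $f_Q>0$, if the non-metricity tensor decays at infinity.

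**Keywords:** gravastar; non-metricity; affine connection; vacuum solutions.

## I. Introduction

In general relativity (GR), the only static, spherical, asymptotically flat vacuum geometry of positive mass is

$$ds^2=-\Big(1-\frac{2M}{r}\Big)dt^2+\Big(1-\frac{2M}{r}\Big)^{-1}dr^2+r^2d\Omega^2. \tag{1}$$

It has a horizon and a singularity. Mazur and Mottola [1] proposed to remove both by ending (1) on a shell that encloses a de Sitter core. Visser and Wiltshire [2] reduced this gravastar to a core, one surface layer and the exterior. In GR the idea has two costs:

1. The vacuum energy of the core and the material of the shell must be put in by hand.
2. The shell cannot be a perfect fluid. Cattoën, Faber and Visser [3] showed that a gravastar with continuous pressure must be anisotropic.

Pradhan, Mandal and Sahoo [4] built a gravastar in $f(Q)$ gravity with $f$ linear. The equations are then Einstein's with a cosmological constant, and their regions are joined by an Israel surface layer. Later $f(Q)$ models [5] add charge or change the metric potential. As Heisenberg and Pastor-Marcos note [6], such studies usually fix the affine connection, although for nonlinear $f$ it is dynamical. Their own analysis finds that stellar solutions given by regular series tend to fall back to GR.

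The closest earlier work is by Esposito, Carloni and Vignolo [7], who proposed that non-metricity can supply the vacuum energy of the core. They join separately constructed regions by Israel–Darmois conditions and identify functions $f$ that differ by a constant. Regular vacuum geometries are also known in special $f(Q)$ models that degenerate on the solution [8]. In other modified theories, shell-free isotropic interiors resembling gravastars occur inside an inner horizon [9].

Here we use a single non-degenerate $f$ throughout spacetime and obtain the shell from the field equations. To our knowledge these are the first $f(Q)$ gravastars that avoid both costs. They have the following structure.

| Region | $Q$ | Matter in Theorem 1 | Matter in Theorem 2 |
|---|---|---|---|
| Interior (de Sitter) | $Q_0>0$ | none | $p=-\rho<0$ |
| Shell | falls from $Q_0$ to $0$ | none | isotropic, $\rho$ constant |
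| Exterior (Schwarzschild) | $0$ | none | none |

We use the stationary spherical connections of D'Ambrosio, Fell, Heisenberg and Kuhn [10], written in affine coordinates as in [11]. The shell lies on their branch with nonzero constants $c$ and $k$, whose reduced Lagrangian was given by Dimakis et al. [12].

Section II derives the field equations. Section III constructs the vacuum gravastar, and Section IV describes its shell. Section V treats junction conditions, fluid gravastars and the sum rule. Section VI concludes.

## II. Mathematical formalism of $f(Q)$ gravity

We use geometric units and signature $(-+++)$. The action is $\frac1{16\pi}\int\sqrt{-g}\,f(Q)\,d^4x+S_{\rm M}$, and matter couples only to the metric.

Let $\Gamma$ be the flat, torsion-free connection and $\mathring\Gamma$ the Levi-Civita connection. Put $C^\alpha{}_{\mu\nu}=\mathring\Gamma^\alpha{}_{\mu\nu}-\Gamma^\alpha{}_{\mu\nu}$ and $C_\nu=C^\beta{}_{\beta\nu}$. With the sign convention of [10],

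$$Q=\mathring R-\mathring\nabla_\alpha B^\alpha,\qquad B^\alpha=g^{\mu\nu}C^\alpha{}_{\mu\nu}-C^\alpha. \tag{2}$$

Write $\varphi=f_Q$ and $U=(Qf_Q-f)/2$. The metric equation [10] is

$$\varphi G_{\mu\nu}+Ug_{\mu\nu}+\Sigma_{\mu\nu}=8\pi T_{\mu\nu},\qquad 
\Sigma_{\mu\nu}=\varphi_{,\alpha}C^\alpha{}_{\mu\nu}-\varphi_{,(\mu}C_{\nu)}-\tfrac12g_{\mu\nu}B^\alpha\varphi_{,\alpha}. \tag{3}$$

The connection equation states that $\int\sqrt{-g}\,B^\alpha\varphi_{,\alpha}\,d^4x$ is stationary under $\delta\Gamma=\mathcal L_\zeta\Gamma$, with $g$ and $\varphi$ held fixed.

### A. Field equations in spherical symmetry

Let $x$ be proper distance from the centre, with a prime for $d/dx$, and set

$$ds^2=-N^2dt^2+dx^2+r^2d\Omega^2,\qquad y=r',\quad A=\frac{rN'}{N},\quad K=y+A,\quad d=y-A. \tag{4}$$

We define the connection by requiring it to vanish in the coordinates

$$\xi^0=\int^{t+h(x)}e^{(k-c)\tau}d\tau,\qquad \xi^i=e^{ct+\psi(x)}n^i. \tag{5}$$

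Here $n^i$ is the unit radial vector, $c$ and $k$ are constants, and $D=\psi'-ch'\neq0$. Time translations and rotations act affinely on $\xi$, so they preserve $\Gamma$. The other family of stationary spherical connections gives only GR solutions [10,12].

A solution is called **regular** if:

- $N>0$ and $\varphi>0$ everywhere, and $r>0$ for $x>0$;
- the metric and the coordinates (5) are smooth at the centre;
- $N,r,h,\psi$ are $C^1$ and piecewise smooth for $x>0$, and $Q$ is continuous.

The curvature and the non-metricity are then locally bounded, and there is no horizon.

Introduce $u=rD$, $v=h'/D$, $\mu=c(2c-k)/2$, and

$$Z=1+\frac{\mu r^2}{N^2},\qquad w=u\Big(1+\frac{kv}{2}-\mu v^2\Big)+\frac Zu. \tag{6}$$

From (5), the components we need are

$$\begin{gathered}
\Gamma^x{}_{tt}=\frac{2\mu}D,\quad \Gamma^x{}_{tx}=c+2\mu v,\quad \Gamma^x{}_{\theta\theta}=-\frac1D,\quad \Gamma^x{}_{xx}=\frac{D'}D+D(1+2cv+2\mu v^2),\\
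\Gamma^\theta{}_{t\theta}=c,\quad\Gamma^\beta{}_{\beta t}=k+2c,\quad \Gamma^\beta{}_{\beta x}=\frac{D'}D+3D+(k+2c)Dv .
\end{gathered}\tag{7}$$

They give $B^x=2(w-A-2y)/r$. Equation (2) becomes

$$\tfrac12r^2Q=2Ay+y^2+1-\frac{(Nrw)'}{N}, \tag{8}$$

and the components of $\Sigma$ are

$$\begin{gathered}
\Sigma_{tx}=\frac{\varphi'}{u}\,\partial_vw,\qquad \Sigma_{xx}=\frac{\varphi'}r\,u\,\partial_uw,\\
\frac{\Sigma_{tt}}{N^2}=\frac{\varphi'}r\Big(w-2y-\frac{2(Z-1)}u\Big),\qquad \frac{\Sigma_{\theta\theta}}{r^2}=\frac{\varphi'}r\Big(K+\frac1u-w\Big).
\end{gathered}\tag{9}$$

By symmetry it suffices to test the connection equation on $\zeta=\zeta^t(x)\partial_t+\zeta^x(x)\partial_x$. Since $D\ne0$, these fields shift $h$ and $\psi$ independently. The connection equation is therefore

$$\Big(\varphi'Nr\frac{\partial w}{\partial h'}\Big)'=\Big(\varphi'Nr\frac{\partial w}{\partial\psi'}\Big)'=0. \tag{10}$$

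Both brackets in (10) vanish, together with $\Sigma_{tx}$ and $\Sigma_{xx}$, in two kinds of region. In an **Einstein region**, $Q$ is constant. In a **locked region**, $\partial_uw=\partial_vw=0$. For $\mu\neq0$ this means

$$v=\frac k{4\mu},\qquad u^2=\frac Z\gamma,\qquad w=2\gamma u,\qquad \gamma:=1+\frac{k^2}{16\mu}. \tag{11}$$

For a spacetime made of such regions, (10) holds everywhere, including in the sense of distributions at the interfaces.

Put $P=1/u$ and $T^\mu{}_\nu={\rm diag}(-\rho,p_r,p_t,p_t)$. In both kinds of region, (3) is equivalent to

$$8\pi p_r=\varphi\,\frac{2Ky-y^2-1}{r^2}+U, \tag{12a}$$

$$(\varphi y)'-P\varphi'=\varphi j_1,\qquad j_1:=\frac{Ay}r-\frac{4\pi r}\varphi(\rho+p_r), \tag{12b}$$

$$(\varphi K)'+(P-w)\varphi'=\varphi j_2,\qquad j_2:=-\frac{d^2+1-2y^2}r+\frac{8\pi r}\varphi(p_t-p_r). \tag{12c}$$

In a locked region, differentiating (11) gives

$$rP'=-P\Big(1-\frac{2P}w\Big)d,\qquad rw'=(w-2P)\,d, \tag{13}$$

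and (8) becomes algebraic:

$$\tfrac12r^2Q=2Ky-y^2+1-2PK-2(w-2P)y. \tag{14}$$

Differentiating (12a) and using (12b), (12c), (14) and $U'=Q\varphi'/2$ gives the conservation law

$$rp_r'+(\rho+p_r)A=2y(p_t-p_r). \tag{15}$$

## III. Construction of the gravastar

Let $f$ be smooth near $Q=0$, with

$$f(0)=0,\qquad f_Q(0)=1,\qquad \alpha:=\tfrac12f_{QQ}(0)>0. \tag{16}$$

Put $b=6-2f_{QQQ}(0)/f_{QQ}(0)^2$, so that $b=6$ for the quadratic model. Let $z_*=(\sqrt{13}-1)/6\approx0.434$ be the positive root of $3z^2+z-1$.

**Theorem 1.** *Assume (16) and $b>0$. For every sufficiently large $M$ there is a regular solution with $T_{\mu\nu}\equiv0$ that is de Sitter for $r\le R_0$ and Schwarzschild of mass $M$ for $r\ge R>R_0$. Let $H$ be the Hubble constant of the core and $l$ the proper thickness of the shell. As $M\to\infty$,*

$$\frac{2M}R\to1-z_*^3=\frac{32-2\sqrt{13}}{27},\qquad H^2R_0^2\to1-z_*,\qquad \frac l{\sqrt\alpha}\to bL,$$

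*where $L>0$ is a number independent of $f$.*

The proof occupies this section. Choose units with $R_0=1$ and put

$$\epsilon=\frac{\sqrt\alpha}{R_0},\qquad Q=\frac\chi\epsilon,\qquad w=-\frac\omega\epsilon,\qquad P=\frac\varpi\epsilon,\qquad \eta=\frac\varpi\omega. \tag{17}$$

Then $(\varphi-1)/\epsilon=2\chi+O(\epsilon)$ and $U=\chi^2/2+O(\epsilon)$. Both are smooth in $(\chi,\epsilon)$, including at $\epsilon=0$.

### A. Interior region

Take $Q=Q_0>0$ and $p_r=p_t=-\rho=-\rho_c$, with $\rho_c=0$ in Theorem 1. Equations (12) are solved by de Sitter space:

$$r=\frac{\sin Hx}H,\qquad N=y=\cos Hx,\qquad 3\varphi H^2=8\pi\rho_c+U.$$

Integrating (8) from the centre gives $Nrw=2r-H^2r^3-Q_0r^3/6$. At $r=1$ write $y=y_0$ and $z=y_0^2=1-H^2$. Then

$$K_0=\frac{2z-1}{y_0},\qquad w_0=\frac{1+z-Q_0/6}{y_0}. \tag{18}$$

If a locked region starts here, (14) fixes $P_0=y_0(Q_0/6+3-z)/2$. For $\rho_c=0$, all the scaled data are smooth functions of $(z,\epsilon)$. At $\epsilon=0$ they are

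$$\chi_0^2=6(1-z),\qquad \omega_0=\frac{\chi_0}{6y_0},\qquad \varpi_0=\frac{y_0\chi_0}{12},\qquad \eta=\frac z2. \tag{19}$$

### B. Intermediate thin shell

The shell is a locked region. By (13), $I=\omega\varpi$ is constant in it.

**The equation for $Q$.** Put $X=K+P-w$ and $Y=y-P$. The right side of (14) equals $2XY-Y^2+1-2wP+3P^2$. By (12b) and (12c),

$$y'=j_1-Y\varphi'/\varphi,\qquad K'=j_2-X\varphi'/\varphi.$$

Differentiating (14) therefore gives

$$\Delta\,\chi'=2n\epsilon\big[2(X-Y)j_1+2Yj_2+2dP'-2yw'-ryQ\big], \tag{20}$$

where $n=2\alpha\varphi/f_{QQ}$ and

$$\begin{aligned}\Delta&=r^2(n+4\alpha Q)-8\alpha(1-2wP+3P^2)\\&=r^2\big[1+\epsilon\chi\,\mathsf b(\epsilon\chi)\big]-8(\epsilon^2+2I+3\varpi^2).\end{aligned} \tag{21}$$

The function $\mathsf b$ is smooth and $\mathsf b(0)=b$.

Let $\mathcal S$ be the right side of (20) with the matter terms dropped and (13) inserted. It is smooth at $\epsilon=0$. In scaled variables, (14) reads

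$$\tfrac14r^2\chi=\omega(y+\eta d)+\tfrac\epsilon2(2Ky-y^2+1). \tag{22}$$

Using this, at $\epsilon=0$ and $r=1$ we find

$$\mathcal S=4\omega\big[\eta-(y+\eta d)^2-\eta^2d^2\big]. \tag{23}$$

On the core data (19), $\Delta=(3z^2+z-1)/3$. A thin vacuum shell needs large $\chi'$ and hence small $\Delta$. We therefore work near the **base point** $\epsilon=0$, $r=1$, $z=z_*$.

**Eliminating $y$ and $K$.** In vacuum, $y$ and $K$ must satisfy (22) and (12a) with $p_r=0$. Put $\ell=\chi/\chi_0\in[0,1]$. At the base point a solution is

$$y=y_0\big[z+(1-z)\ell\big],\qquad \eta d=y_0\big[(\tfrac12+z)\ell-z\big]. \tag{24}$$

Equation (22) is immediate, and the right side of (12a) equals

$$(3z^2+z-1)\big[1+z-2z\ell-(1-z)\ell^2\big]=0.$$

At $\ell=1$, (24) agrees with the core.

The Jacobian of the two equations with respect to $(y,K)$ is a nonzero multiple of

$$J=(\omega+2\varpi)y+\varpi A=\omega\big[(1+3\eta)y-\eta d\big].$$

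On (24), $J$ is linear in $\ell$ and positive at $\ell=0$ and $\ell=1$. So near this segment $y$ and $K$ are smooth functions of $(\chi,r,\varpi,I,\epsilon)$.

It now suffices to solve $r'=y$, (13) and $\Delta\chi'=\mathcal S$. To see this, define $\rho$ and $p_t$ by (12b) and (12c). Equations (20) and (15) give

$$(X-Y)\rho=2Yp_t,\qquad A\rho=2yp_t.$$

The determinant of this system is a nonzero multiple of $J$, so $\rho=p_t=0$.

**The singular point.** By (13) and (21), $\Delta'=\lambda+\epsilon b_1\chi'$, where $\lambda$ and $b_1$ are smooth. At the base point, $b_1=b$ and

$$\mathcal S=4\omega z\Big[\tfrac12-\tfrac94\ell^2-\big((\tfrac12+z)\ell-z\big)^2\Big],\qquad \lambda=2y+4(1-z^2)\eta d. \tag{25}$$

The bracket is a concave quadratic in $\ell$. Its values at $\ell=0,\frac13,1$ are

$$\tfrac12-z^2>0,\qquad \tfrac14-\tfrac1{36}(4z-1)^2>0,\qquad -2.$$

So $\mathcal S$ has exactly one zero $\chi_s$ in $[0,\chi_0]$. It lies at $\ell>\frac13$, and $\mathcal S_\chi(\chi_s)<0$.

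The function $\lambda$ increases with $\ell$. At $\ell=\frac13$ it equals $\frac23y_0[1+2z-(1-z^2)(4z-1)]$, which is positive because $z<\frac12$. Hence $\lambda(\chi_s)>0$.

Since $\mathcal S$ changes sign, $Q$ can decrease monotonically only if $\Delta$ vanishes at the same point. Write $\Delta=\epsilon\delta$, and use (21) to eliminate $\varpi$ in favour of $\delta$. With the parameter $\tau$ defined by $dx=\epsilon\delta\,d\tau$, the equations become

$$\chi_\tau=\mathcal S,\qquad \delta_\tau=\lambda\delta+b_1\mathcal S,\qquad r_\tau=\epsilon y\delta,\qquad I_\tau=\epsilon_\tau=0. \tag{26}$$

This system is smooth, including at $\epsilon=0$. Its equilibria $\delta=\mathcal S=0$ form a three-dimensional manifold, with coordinates $e=(r_s,I,\epsilon)$. At the base equilibrium the two remaining eigenvalues are $\mathcal S_\chi<0$ and $\lambda>0$.

We use the stable manifold theorem for a normally hyperbolic manifold of equilibria [13]. It states that each nearby equilibrium has a smooth stable curve, tangent to the eigenvector of the negative eigenvalue, and that these curves depend $C^m$-smoothly on the equilibrium for any finite $m$.

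At the base point, $\mathcal S$ and $\lambda$ depend only on $\chi$, and the equation for $\delta$ is linear. The stable curve is therefore a graph over an open interval containing $[0,\chi_0]$. On it, $E=\delta/\mathcal S$ is bounded and satisfies $E_\tau+(\mathcal S_\chi-\lambda)E=b$. The only solution bounded as $\tau\to\infty$ is

$$E(\chi)=-b\int_0^\infty\exp\Big[\int_0^\tau(\mathcal S_\chi-\lambda)\,d\tau'\Big]d\tau<0, \tag{27}$$

where the integrals follow the flow $\chi_\tau=\mathcal S$ starting at $\chi$. This is where $b>0$ is used.

Nearby stable curves are graphs $r(\chi;e)$, $\delta(\chi;e)$ over the same interval. On each of them $\mathcal S$ has one simple zero, at which $\delta$ also vanishes. The ratio $\delta/\mathcal S$ is thus smooth and close to $E$. For small $\epsilon>0$,

$$\frac{dx}{d\chi}=\epsilon\frac\delta{\mathcal S}<0. \tag{28}$$

Each such curve is a smooth vacuum shell, across which $\chi$ decreases strictly to $0$.

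### C. Exterior region

Where $\chi$ reaches $0$, continue with $Q=0$. Then $\varphi=1$ and $U=0$, so (12) are the vacuum Einstein equations. The initial data satisfy the constraint (12a) and have $0<y<1$. The continuation is therefore (1), after a constant rescaling of $t$, with $1-2M/R=y^2$ at the surface. By (24), this value tends to $z_*^3$.

### D. Boundary conditions

**Matching the shell to the core.** Let $I_0$, $\Delta_0$ and $\chi_0$ be the core data, regarded as functions of $(z,\epsilon)$. We must solve

$$r(\chi_0;e)=1,\qquad I=I_0(z,\epsilon),\qquad \Delta_0(z,\epsilon)=\epsilon\,\delta(\chi_0;e)$$

for $(r_s,I,z)$. At $\epsilon=0$ these reduce to $r_s=1$, $I=I_0(z,0)$ and $3z^2+z-1=0$. The root $z_*$ is simple, so the implicit function theorem gives a solution for every small $\epsilon$.

Then $r$, $Q$, $P$ and $w$ agree with their core values. So do $y$ and $K$, by local uniqueness of the solution of (12a) and (22).

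**Completing the connection.** On the shell $[x_1,x_2]$ we have $P>0>w$. Define $N$ by $rN'/N=A$, put $\gamma=Pw/2$, and choose $\mu$ so that $Z=w/(2P)$ at $x_1$. Both $\gamma$ and $\mu$ are negative.

By (13), $Z-1$ and $w/(2P)-1$ obey the same linear equation, so $Z=w/(2P)$ on the whole shell. Equations (13) and (14) then imply (8). It remains to realise this $w$ by a real, regular connection on all of spacetime.

**Lemma.** *Let the metric be regular, and let $Q$ be continuous, piecewise smooth and constant on each side of $[x_1,x_2]$. Let $w$ solve (8), with $Nrw=0$ at the centre. Suppose that $Z<0$ and $w=-2\sqrt{\gamma Z}$ on $[x_1,x_2]$, for constants $\gamma,\mu<0$. Then some regular connection (5) has scalar $Q$ and is locked on $[x_1,x_2]$.*

*Proof.* Put $k=4\sqrt{\mu(\gamma-1)}$, and let $c$ solve $c^2-kc/2-\mu=0$. The discriminant is $4\mu\gamma>0$, so $c$ is real. Equation (6) becomes

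$$|\mu|u^2\Big(v-\frac k{4\mu}\Big)^2=\Pi(x,u):=|\gamma|u^2+wu-Z.$$

For each $x$, the conditions $u>0$, $\Pi>0$, $\partial_u\Pi>0$ define an open half-line $\Omega_x$. We choose $u(x)$ as follows and set $v=k/(4\mu)+u^{-1}\sqrt{\Pi/|\mu|}$.

- On the shell take $u=\hat u:=\sqrt{Z/\gamma}$. Then $\Pi=0$ and (11) holds.
- Just outside the shell, near $x_i$, take $u=\hat u+\Lambda|x-x_i|$. We have $\Pi=|\gamma|(u-\hat u)^2+(w-2\gamma\hat u)u$. The function $w-2\gamma\hat u$ is $C^1$, piecewise smooth and zero on the shell, so it is $(x-x_i)^2$ times a smooth function. For large $\Lambda$, $u\in\Omega_x$ and $\sqrt\Pi$ is smooth up to $x_i$, where it vanishes.
- Near the centre take $u=1$. There $w$ and $Z$ are smooth and even, with $w(0)=2$ and $Z(0)=1$. Hence $1\in\Omega_x$, and $v$ is smooth and even with $v(0)=0$.
- Elsewhere, interpolate with a partition of unity. This keeps $u\in\Omega_x$ because $\Omega_x$ is convex.

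Finally, integrate $h'=uv/r$ and $\psi'=u(1+cv)/r$. Near the centre, $h$ and $e^\psi/x$ are smooth and even, so the coordinates (5) are smooth there. ∎

All field equations now hold. Restoring units, $R_0=\sqrt\alpha/\epsilon$. The mass depends continuously on $\epsilon$ and tends to infinity as $\epsilon\to0$, so every large mass occurs. Equations (27) and (28) give the limit of the thickness, with $L=b^{-1}\int_0^{\chi_0}|E|\,d\chi$. This proves Theorem 1. ∎

## IV. Physical features of the shell region

The values below are limits for $M\gg\sqrt\alpha$.

**Pressure and matter density.** Both vanish identically. The core is curved by the term $U(Q_0)$ in (3), and the shell is supported by $\Sigma_{\mu\nu}$. Since $\alpha Q_0\simeq\epsilon\sqrt{7-\sqrt{13}}$ is small, only the behaviour of $f$ near zero matters.

**Proper length.** The thickness tends to $bL\sqrt\alpha$, whatever the mass. It is fixed by the theory and is not a free parameter.

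**Energy.** The Misner–Sharp mass is $m=r(1-y^2)/2$. By (24), the shell carries the fraction

$$\frac{z_*-z_*^3}{1-z_*^3}\approx0.38$$

of the total mass, and the core carries the rest.

**Surface redshift.** The redshift is $z_*^{-3/2}-1\approx2.49$, and $R\approx2.18M$. The object lies inside its photon sphere and beyond the Buchdahl limit $2M/R=8/9$.

## V. Junction conditions and equation of state

### A. Absence of a surface layer

Equations (12b) and (12c) contain only first derivatives of $y$, $K$ and $\varphi$. All three are continuous in our solutions, so no delta function appears. In particular, the Israel surface density $-[y]/(4\pi r)$ and surface pressure $[K]/(8\pi r)$ vanish. The curvature has finite jumps at the interfaces, as it does at the surface of a uniform-density star.

### B. A perfect-fluid gravastar

The same mechanism supports a core of actual matter with $p=-\rho$. The condition $b>0$ is not needed.

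**Theorem 2.** *Assume (16). For every sufficiently large core radius there is a regular solution with a de Sitter core in which $p=-\rho_c<0$, a shell of isotropic fluid with constant density $\rho_s$, and a Schwarzschild exterior. The pressure is continuous, the dominant energy condition holds everywhere, and $8/9<2M/R<1$.*

*Proof.* Take the core of Section III A with $z=\frac12$, and put $\theta=U/(3\varphi H^2)$. Then $\rho_c>0$ when $\theta<1$.

Write $4\pi\rho_s=1/\beta$ and $x=x_0+\beta s$, where $x_0$ is the edge of the core. A dot denotes $d/ds$. We integrate (12b) and (12c) with $p_t=p_r=p$ given by (12a), through an Einstein layer, a locked layer and a second Einstein layer.

In the locked layer, $\chi$ is given by (22). Equations (12b) and (12c) are then linear in $\dot y,\dot K$, with determinant $\varphi^2\Delta/(nr^2)$. While $\Delta\ne0$, the equations are smooth in $(\theta,\epsilon,\beta)$ near $(1,0,0)$.

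At that limit point $r=1$ throughout, and $\omega$ and $\varpi$ are constant in the locked layer. Initially $K=0$, $\chi_0=\sqrt3$ and $\omega=1/\sqrt6$.

1. *First layer, $Q=Q_0$.* Here $\dot y=-1$, $\dot K=0$ and $\dot\omega=0$. Stop at $y_1=\frac{45}{46}y_0$. Equation (22) then gives $\eta=\frac4{15}$, so
$$\Delta=1-8\omega^2\eta(2+3\eta)=\tfrac1{225}>0.$$

2. *Locked layer.* Here
$$\Delta\dot\chi=-4(\omega+2\varpi),\qquad \dot K=-2(\omega+\varpi)\dot\chi,\qquad \dot y=2\varpi\dot\chi-1.$$
So $\chi$ reaches zero transversally. At that point $K_2=\frac{19}{15}\sqrt2$ and $y_2=\frac4{23}K_2$, and
$$8\pi p=2K_2y_2-y_2^2-1=\tfrac{757}{39675}>0.$$

3. *Last layer, $Q=0$.* Again $\dot y=-1$ and $\dot K=0$. The pressure reaches zero transversally at $y_3=K_2-\sqrt{K_2^2-1}$. Since $K_2>\frac53$, we have $0<y_3<\frac13$. The compactness is $1-y_3^2\approx0.907$.

The $s$-intervals are finite, the crossings are transversal and the inequalities are strict. By continuous dependence, the same holds for all small positive $1-\theta$, $\epsilon$ and $\beta$.

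Attach the Schwarzschild exterior at $p=0$, and complete the connection as in Section III D. The pressure is continuous by (12a). It stays bounded as $\beta\to0$, so $\rho_s\ge|p|$ for small $\beta$. ∎

The anisotropy theorem of [3] therefore fails in every theory satisfying (16).

### C. The connection cannot become trivial at infinity

Our solutions have $k\ne0$, so their non-metricity tensor does not decay, although $Q=0$ outside. This is unavoidable.

**Theorem 3.** *Let $f$ be any smooth function with $f(0)=0$. Consider a regular solution (4), (5) with compactly supported matter and central pressure $p_c$. Suppose that, as $x\to\infty$, $N\to1$, $r\to\infty$, $A$ and $y$ stay bounded, and the orthonormal components of the non-metricity tensor tend to zero. Then*

$$p_c+2\int_0^\infty\frac{p_t-p_r}{r}\,dx=\frac1{4\pi}\int_0^\infty\varphi\,\frac{A^2+(1-y)^2}{r^3}\,dx. \tag{29}$$

*In particular, if the pressure is isotropic, then either $p_c>0$ or the metric is flat.*

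*Proof.* By (7), $C^\theta{}_{t\theta}=-c$ and $C_t=-(k+2c)$. Decay forces $c=k=0$, so $w=u+1/u$.

Equation (10) says that $\varphi'Nr^2(1-u^{-2})$ is constant. It vanishes at the centre, so $u=1$ wherever $\varphi'\ne0$. (This step appears in [14] for the quadratic model.) Hence (12) holds everywhere with $P=1$ and $w=2$.

Put $\Phi=\varphi(K-1)/r^2$. Equation (12c) becomes

$$\Phi'=-\varphi\,\frac{A^2+(1-y)^2}{r^3}+8\pi\frac{p_t-p_r}r.$$

At the centre, $u=1+O(x^2)$, so $w=2+O(x^4)$. Equation (8) then gives $Q=0$ there, and therefore $U=0$. By (12a), $\Phi(0)=4\pi p_c$.

At infinity $Q\to0$, so $\varphi$ is bounded and $\Phi\to0$. Integration gives (29). Its right side vanishes only if $A=0$ and $y=1$ everywhere. ∎

No energy condition was used. For the linear model of [4], a Schwarzschild exterior forces the constant term in $f$ to vanish, and the connection drops out of the equations. The same integration then gives (29) for every connection. So the linear theory has no regular isotropic gravastar with a Schwarzschild exterior.

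## VI. Discussion and conclusion

We have solved the metric and connection equations of nonlinear $f(Q)$ gravity from the centre to infinity.

- **Interior region.** It is exactly de Sitter, and its vacuum energy can come entirely from a constant value of $Q$.
- **Shell.** It has finite thickness and no surface layer. It can be empty (Theorem 1) or filled with an isotropic fluid obeying the dominant energy condition (Theorem 2).
- **Exterior region.** It is exactly Schwarzschild. For the empty gravastar, the limiting compactness $(32-2\sqrt{13})/27$ is the same for all models covered by Theorem 1.
- **Connection.** Its non-metricity cannot decay at infinity (Theorem 3). In our solutions the constant $k$ is of order $\alpha^{-1/2}$.

These results have limits. We have not treated existence for $\alpha<0$, the mass threshold is not explicit, and the compactness of our solutions does not approach 1. We also make no claim about stability or formation. Ghosts and strong coupling are known to occur in $f(Q)$ cosmology [15], so the perturbations of these solutions need a separate study.

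## References

[1] P. O. Mazur and E. Mottola, Proc. Natl. Acad. Sci. USA **101**, 9545 (2004).

[2] M. Visser and D. L. Wiltshire, Class. Quantum Grav. **21**, 1135 (2004).

[3] C. Cattoën, T. Faber and M. Visser, Class. Quantum Grav. **22**, 4189 (2005).

[4] S. Pradhan, S. Mandal and P. K. Sahoo, arXiv:2303.04153.

[5] See, for example, arXiv:2403.01094, arXiv:2406.12327 and arXiv:2503.03162.

[6] L. Heisenberg and C. Pastor-Marcos, arXiv:2512.03037.

[7] F. Esposito, S. Carloni and S. Vignolo, arXiv:2311.17669.

[8] M. Calzà and L. Sebastiani, Eur. Phys. J. C **83**, 247 (2023).

[9] J. Arrechea, R. Carballo-Rubio and M. Visser, arXiv:2603.24269.

[10] F. D'Ambrosio, S. D. B. Fell, L. Heisenberg and S. Kuhn, Phys. Rev. D **105**, 024042 (2022).

[11] S. Bahamonde and L. Järv, arXiv:2208.01872.

[12] N. Dimakis, P. A. Terzis, A. Paliathanasis and T. Christodoulakis, arXiv:2410.04513.

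[13] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[14] E. Otoniel, L. A. Souza, J. A. Rebouças and J. M. Z. Pretel, arXiv:2608.19257.

[15] D. Aguiar Gomes, J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, Phys. Rev. Lett. **132**, 141401 (2024).
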